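\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

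\title{Purely inseparable points of abelian varieties over function fields and the Weil pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of R\"ossler's theorems on the purely inseparable points and the separable $p$-primary torsion of an abelian variety over a function field of characteristic $p$. These include the conjecture of Esnault and Langer on Verschiebung divisible points, in its full generality. A local computation with the Weil pairing, which treats good and bad reduction alike, replaces both the theory of semistable vector bundles and the compactification of the universal abelian scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a global field of characteristic $p>0$ with field of constants $k$, and $S$ is the corresponding smooth projective curve over $k$. Inside an algebraic closure $\bar K$ we consider the perfect closure $K^\perf$, the separable closure $K^\sep$ and the maximal everywhere unramified extension $K^\unr\subseteq K^\sep$. We fix an abelian variety $A$ over $K$, of dimension $g$. The $p$-primary torsion subgroup of an abelian group $G$ is denoted by $\Tor_p(G)$.

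Our purpose is to give simpler proofs of the three main results of \cite{R20}. The first two are Theorems 1.1 and 1.2 of that article.

\begin{theor}[R\"ossler]\label{thA}
{\rm (a)} If $A$ is geometrically simple and $A(K^\perf)$ is a finitely generated group of positive rank, then $\Tor_p(A(K^\sep))$ is finite.

{\rm (b)} If $A$ is ordinary and $\Tor_p(A(K^\sep))$ is finite, then the group $A(K^\perf)$ is finitely generated.
\end{theor}

\begin{theor}[R\"ossler]\label{thB}
Let $A$ be geometrically simple, with a semiabelian model $\cA$ over $S$, and assume that $\Tor_p(A(K^\sep))$ is infinite. Then:
\begin{itemize}
\item[\rm (a)] $\cA$ is an abelian scheme;
\item[\rm (b)] some power of $p$ multiplies $\Tor_p(A(K^\sep))$ into $\Tor_p(A(K^\unr))$;
\item[\rm (c)--(e)] there are an abelian scheme $\cX$ over $S$, a generically \'etale isogeny $\cA\to\cX$ of $p$-power degree, and an \'etale isogeny $\cX\to\cX$ of $p$-power degree $>1$;
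\item[\rm (f)] {\rm (Voloch)} the Kodaira--Spencer map of $A$ has rank $<g$;
\item[\rm (g)] if $g\le 2$, the trace $\Tr_{\bar K|\bar k}(A_{\bar K})$ is non-zero;
\item[\rm (h)] every closed fibre of $\cA$ has positive $p$-rank.
\end{itemize}
\end{theor}

The third result \cite[Th.~1.4]{R20} was conjectured by Esnault and Langer in their work on stratified bundles \cite[Rem.~6.3]{EL}. Here the field of constants and the transcendence degree are arbitrary.

\begin{theor}[R\"ossler]\label{thC}
Let $l_0$ be an algebraically closed field of characteristic $p$, let $L|l_0$ be a finitely generated extension and let $C$ be an abelian variety over $L$. Let $x_n\in C^{(p^n)}(L)$, $n\ge0$, be points such that the Verschiebung sends $x_{n+1}$ to $x_n$ for every $n$. Then the class of $x_0$ in $C(L)/\Tr_{L|l_0}(C)(l_0)$ has finite order prime to $p$.
\end{theor}

Esnault and Langer, using an idea of Raynaud, showed that this class has finite order when $C$ has potentially good reduction in codimension one \cite[Th.~6.2]{EL}. Most of the work in \cite{R20} goes into Theorems \ref{thA}~(b) and \ref{thC}. Their proofs use a bound for the poles of the differential of an inseparable point, obtained in \cite{R15} from the Faltings--Chai compactification of the universal abelian scheme. They also use a theory of Harder--Narasimhan filtrations for group schemes of height one, based on Langer's theorem on Frobenius pull-backs. A related quotient construction was found independently by Yuan \cite{Yuan}. For Theorem \ref{thC}, one needs in addition uniform bounds for component groups and torsion in families, which rest on K\"unnemann's regular compactifications.

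Later, Ambrosi and D'Addezio \cite{AD} and Ambrosi \cite{Amb} studied the torsion and the finite generation of the group of purely inseparable points by means of overconvergent $F$-isocrystals, for fields of constants algebraic over $\FF_p$. In the non-ordinary case their results go beyond \cite{R20}, and we do not reprove them.

None of the tools just listed is used below, nor is any statement of \cite{R20}. Our main global inputs are the Lang--N\'eron theorem and Zarhin's finiteness theorem for abelian varieties of bounded height. Both are also inputs of \cite{R20}.

\medskip
\noindent{\bf Outline of the paper.} Suppose that $A$ is semistable and let $B=A^\vee$. Both difficult theorems lead to a sequence of points $y_n$ of $A$, defined over the field of $p^n$-th roots, such that $py_{n+1}-y_n$ is rational. The failure of $y_n$ to be rational is measured by its descent cocycle. The Weil pairing turns this cocycle into a character $\chi_n$ of $B[p^n]$. These characters are compatible, and $\chi_m$ is trivial on the kernel of the $m$-th power of Frobenius.

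The new point is the following. Consider a place with uniformiser $t$. The $\chi_m$ are integral there, because line bundles extend over a regular scheme. Modulo any power of $t$, the connected part of the $p^n$-torsion of the semiabelian model of $B$ is killed by a power of Frobenius. So on this connected part, $\chi_n$ is congruent to $1$ modulo every power of $t$, and hence equals $1$.

Dividing $B$ by the subgroup generated by all these connected parts gives an abelian variety of the same height as $B$, on whose dual $y_n$ becomes rational. Zarhin's theorem then gives Theorem \ref{thA}~(b), and also Theorem \ref{thC} for curves over $\bar\FF_p$. A second simplification is to restate Theorem \ref{thC} as the assertion that certain points are rational (Theorem \ref{rat}). This assertion does not mention the trace, and a counterexample to it specialises to a counterexample over a curve over $\bar\FF_p$. Thus no uniformity in families is needed.

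Several ideas are borrowed. The plan of passing to isogenous varieties of constant height and applying Zarhin's theorem is that of \cite{R20}. So is the computation with the N\'eron--Tate pairing in subsection \ref{special}, which develops Raynaud's argument. The descent cocycle is a higher order form of the differential used in \cite{Kim} and \cite{R15}, and the argument modulo powers of $t$ is in the spirit of the rigidity lemmas of Serre--Tate theory \cite{Katz}. For Theorems \ref{thA}~(a) and \ref{thB}, whose original proofs are less involved, we follow \cite{R13} and \cite{R20} with some shortcuts. Theorem \ref{thB}~(f) goes back to \cite{Vol}.

Section \ref{inter} states the intermediate results and section \ref{facts} lists the classical facts that we use. Section \ref{core} contains the main argument. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in sections \ref{pA}, \ref{pB} and \ref{pC}. The appendix contains an elementary lemma on valuations.

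\medskip
\noindent{\bf Notation.} For a smooth commutative group scheme $X$ in characteristic $p$, we write $F^n:X\to X^{(p^n)}$ and $V^n:X^{(p^n)}\to X$ for the iterated relative Frobenius and Verschiebung, and $X[F^n]$ for the kernel of $F^n$. We have $V^n\circ F^n=[p^n]$. If $X$ is an abelian variety over a field $L$, then duality exchanges $F^n$ and $V^n$, and $F^n$ induces a bijection
$$X(L^{1/p^n})\longrightarrow X^{(p^n)}(L).$$
In particular $p^nX(L^{1/p^n})\subseteq X(L)$. A line bundle on a group scheme is \emph{rigidified} if it is given with a trivialisation along the zero section. Finally, we put $E:=K\bar k$.

\section{Intermediate results}\label{inter}

We call an abelian variety $X$ over $K$ \emph{semistable} if it has a semiabelian model over $S$. This model is the identity component of the N\'eron model, and we denote it by the corresponding calligraphic letter $\cX$.

\begin{theor}\label{key}
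Assume that $A$ is semistable and put $B:=A^\vee$. There is a sequence of $K$-isogenies of $p$-power degree
$$B=B_0\longleftarrow B_1\longleftarrow B_2\longleftarrow\cdots$$
with the properties below. Write $\pi_n:B_n\to B$ for the composite and $\psi_n:A\to A_n:=B_n^\vee$ for its dual.
\begin{itemize}
\item[\rm (a)] There is a $K$-isogeny $q_n:B\to B_n$ which factors through $F^n$ and satisfies $\pi_n\circ q_n=[p^n]$.
\item[\rm (b)] The isogeny $\pi_n$ extends to an \'etale morphism $\cB_n\to\cB$, the isogeny $\psi_n$ is purely inseparable, and the $B_n$ fall into finitely many $K$-isomorphism classes.
\item[\rm (c)] Let $y_n\in A(E^{1/p^n})$, $n\ge0$, be points with $py_{n+1}-y_n\in A(E)$ for all $n$. Then $\psi_n(y_n)\in A_n(E)$ for all $n$.
\end{itemize}
\end{theor}

From this we shall deduce the following form of Theorem \ref{thC}.

\begin{theor}\label{rat}
Let $L$ and $C$ be as in Theorem \ref{thC}. Let $y_n\in C(L^{1/p^n})$, $n\ge0$, be points with $py_{n+1}=y_n$ for all $n$. Then every $y_n$ lies in $C(L)$.
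\end{theor}

\section{Abelian varieties over function fields: basic facts}\label{facts}

\subsection{Heights of abelian varieties}

Semistability and good reduction are invariant under isogeny. An isogeny of semistable abelian varieties extends uniquely to their semiabelian models, and the extension is flat and is an isogeny on each fibre \cite[7.3, 7.4]{BLR}. Fix a prime $\ell\ge3$ different from $p$. If $X[\ell]$ is constant then $X$ is semistable \cite[IX, 4.7]{SGA7}.

For $X$ semistable over $K$, let $\omega_\cX$ be the bundle of invariant differentials of $\cX$ and put $h(X):=\deg\omega_\cX\in\ZZ$. Note that $h(X^{(p)})=p\,h(X)$. For general $X$, we define $h(X)$ by computing this degree (over $k$) after a finite separable extension $K_1|K$ which makes $X$ semistable, and dividing by $[K_1:K]$. We use three classical results.

\begin{itemize}
\item[(H1)] We have $h(X)\ge0$. If $h(X)=0$ then $X_{\bar K}$ can be defined over $\bar k$ \cite[V.2]{FC}, \cite[XI]{MB}.
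\item[(H2)] (Zarhin) Over a global field of characteristic $p$, the abelian varieties of given dimension, with bounded height and constant $\ell$-torsion, fall into finitely many isomorphism classes. See \cite[Th.~3.1]{R13} for this formulation.
\item[(H3)] (Borel--Serre) If $K_1|K$ is finite Galois, an abelian variety over $K_1$ has only finitely many models over $K$, up to isomorphism \cite[\S3]{ZP}.
\end{itemize}

\begin{lemma}\label{fin}
Let $(X_n)$ be a sequence of abelian varieties over $K$ of bounded height, each linked to $X_0$ by a $K$-isogeny of $p$-power degree. Then the $X_n$ fall into finitely many $K$-isomorphism classes.
\end{lemma}
\begin{proof}
All the $X_n[\ell]$ are isomorphic, so they become constant over a single finite Galois extension $K_1$. Apply (H2) over $K_1$, and then (H3).
\end{proof}

\begin{lemma}\label{ht}
If $f:X\to Y$ is an \'etale $K$-isogeny, then $h(Y)\le h(X)$. For $X$ semistable, equality holds if and only if the extension $\cX\to\cY$ of $f$ is \'etale.
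\end{lemma}
\begin{proof}
We may assume that $X$ is semistable. The map $f^*:\omega_\cY\to\omega_\cX$ is generically bijective, so its cokernel is a torsion sheaf of degree $h(X)-h(Y)$. This cokernel vanishes exactly when $\cX\to\cY$ is \'etale.
\end{proof}

\subsection{Rational points}

For $L|l_0$ and $C$ as in Theorem \ref{thC}, the Lang--N\'eron theorem says that $C(L)/\Tr_{L|l_0}(C)(l_0)$ is finitely generated \cite[Th.~7.1]{Con}. For an abelian variety $X$ over $K$, the group $X(K)$ is finitely generated \cite[chap.~6]{Lang}. The subgroup $\Tr_{E|\bar k}(X_E)(\bar k)$ of $X(E)$ is divisible, and it is torsion because $k$ is finite.

The N\'eron--Tate pairing $\langle\cdot,\cdot\rangle:X(\bar K)\times X^\vee(\bar K)\to\RR$ is bilinear and satisfies $\langle f(x),u\rangle=\langle x,f^\vee(u)\rangle$ for every homomorphism $f$. If $\phi:X\to X^\vee$ is a polarisation and $\langle x,\phi(x)\rangle=0$, then $x$ is torsion, since $K$ is a global field. See \cite[chap.~5]{Lang}.

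\subsection{The Weil pairing}\label{weil}

Let $f:X\to Y$ be an isogeny over $K$ and let $D$ be a $K$-algebra. A point $a\in(\ker f^\vee)(D)$ is a rigidified line bundle $M$ on $Y_D$ such that $f^*M$ is trivial. There is a unique trivialisation of $f^*M$ compatible with the rigidification. Over $(\ker f)_D$, the rigidification of $M$ provides a second trivialisation of $f^*M$. Let $e_f(a)$ be the ratio of the two. Then $a\mapsto e_f(a)$ is an isomorphism
$$(\ker f^\vee)(D)\longrightarrow\Hom\big((\ker f)_D,\GG_{m,D}\big);$$
see \cite[\S15]{Mum} or \cite[\S1]{Oda}. In particular, the dual of an \'etale isogeny of $p$-power degree is purely inseparable.

If $f=\pi\circ q$ is a composite of isogenies, then $f^*M=q^*(\pi^*M)$, so the definition gives
\begin{equation}\label{res}
e_f(a)|_{\ker q}=e_q(\pi^\vee(a)).
\end{equation}
Thus $e_f(a)$ is trivial on $(\ker q)_D$ if and only if $\pi^\vee(a)=0$.

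\section{Proof of Theorem \ref{key}}\label{core}

\subsection{Construction of the isogenies}

For a closed point $s$ of $S_{\bar k}$, let $R_s$ be the completed local ring at $s$ and let $E_s\supseteq E$ be its fraction field. The group scheme $\cB[p^n]_{R_s}$ is flat, separated and quasi-finite over $R_s$. Since $R_s$ is complete, the local scheme of $\cB[p^n]_{R_s}$ at the origin of the special fibre is an open and closed subgroup scheme $G_{n,s}$, finite and flat over $R_s$. Its special fibre is the identity component $\cB_s[p^n]^0$. By connectedness,
$$\cB[F^n]_{R_s}\subseteq G_{n,s}\subseteq G_{n+1,s}\qquad\text{and}\qquad p\,G_{n+1,s}\subseteq G_{n,s}.$$

Let $\Gamma_n$ be the smallest closed subgroup scheme of $B[p^n]_E$ such that
\begin{equation}\label{gamma}
(G_{n,s})_{E_s}\subseteq(\Gamma_n)_{E_s}\qquad\text{for every }s.
\end{equation}
It exists because $B[p^n]$ is finite and \eqref{gamma} is stable under intersections. The Galois group of $E|K$ permutes the conditions \eqref{gamma}, so $\Gamma_n$ is defined over $K$. It contains $B[F^n]$. By minimality, $\Gamma_{n+1}\subseteq[p]^{-1}(\Gamma_n)$.

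Let $q_n:B\to B_n:=B/\Gamma_n$ be the quotient map. Multiplication by $p$ induces isogenies $B_{n+1}\to B_n$, and their composites $\pi_n:B_n\to B$ satisfy $\pi_n\circ q_n=[p^n]$. This proves (a).

Extend $q_n$ and $\pi_n$ to the semiabelian models. The morphism $q_n$ kills the generic fibre of $G_{n,s}$, so by flatness it kills $G_{n,s}$. On the fibre at $s$, the group
$$\ker\pi_{n,s}\simeq\cB_s[p^n]/\ker q_{n,s}$$
is therefore a quotient of $\cB_s[p^n]/\cB_s[p^n]^0$, and so it is \'etale. Hence $\pi_n:\cB_n\to\cB$ is \'etale. It follows that $\psi_n$ is purely inseparable and that $h(B_n)=h(B)$. Lemma \ref{fin} completes the proof of (b).

\subsection{The characters attached to a sequence of inseparable points}

Put $D:=E^\perf\otimes_EE^\perf$ and let $i_1,i_2:E^\perf\to D$ be the two natural maps. For an abelian variety $X$ over $E$, define
$$\delta:X(E^\perf)\to X(D),\qquad\delta(y):=i_1(y)-i_2(y).$$
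This is a homomorphism, functorial in $X$. Its kernel is $X(E)$, since $E$ is the equaliser of $i_1$ and $i_2$.

Let $(y_n)$ be as in (c). The assumptions give $F^n(\delta(y_n))=0$ and $p\,\delta(y_{n+1})=\delta(y_n)$. In particular $\delta(y_n)\in A[p^n](D)$. Identifying $A$ with $B^\vee$, we obtain characters
$$\chi_n:=e_{[p^n]}(\delta(y_n)):B[p^n]_D\to\GG_{m,D}.$$
For $m\ge n$, formula \eqref{res} applied to $[p^m]=[p^{m-n}]\circ[p^n]$ and to $[p^m]=V^m\circ F^m$ gives
\begin{equation}\label{two}
\chi_m|_{B[p^n]}=\chi_n\qquad\text{and}\qquad\chi_m|_{B[F^m]}=1.
\end{equation}

Now fix a closed point $s$ of $S_{\bar k}$. Let $O\subseteq E$ be its local ring, let $t$ be a uniformiser of $O$, and write $R=R_s$ and $G_n=G_{n,s}$. Each $O^{1/p^m}=O[t^{1/p^m}]$ is a discrete valuation ring. Their union $O^\perf$ is a free $O$-module, with basis the $t^\alpha$ for $\alpha\in\ZZ[1/p]\cap[0,1)$. Hence $\cD:=O^\perf\otimes_OO^\perf$ is free over $O$, and $\cD[1/t]=D$.

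\begin{lemma}\label{integral}
Each $\chi_m$ extends to a regular function on $\cB[p^m]_\cD$.
\end{lemma}
\begin{proof}
Let $O'$ be $O$ or $O^{1/p^m}$. The scheme $\cB_{O'}$ is regular, so every rigidified line bundle on its generic fibre extends to a rigidified line bundle on $\cB_{O'}$. Moreover, an isomorphism between the generic fibres of two rigidified line bundles extends to $\cB_{O'}$. Indeed, its divisor is a multiple of the special fibre, which is integral, and restriction to the zero section shows that the multiple is zero.

The point $y_m$ is a rigidified line bundle $M$ on $B_{E^{1/p^m}}$. The point $p^my_m$ lies in $A(E)$, so $[p^m]^*M$ is the base change of a rigidified line bundle $N$ on $B_E$. By the previous paragraph, $M$ and $N$ extend to $\cM$ over $O^{1/p^m}$ and $\cN$ over $O$, and there is a rigidified isomorphism $[p^m]^*\cM\simeq\cN_{O^{1/p^m}}$.

The maps $i_1,i_2:O^{1/p^m}\to\cD$ agree on $O$, so $i_1^*\cN=i_2^*\cN$. We thus obtain a rigidified trivialisation of
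$$[p^m]^*\big(i_1^*\cM\otimes i_2^*\cM^{-1}\big)$$
on $\cB_\cD$. Over $\cB[p^m]_\cD$, take its ratio with the trivialisation given by the rigidification of $\cM$. This is a regular function, and after inverting $t$ it is $\chi_m$, by the definition in subsection \ref{weil}.
\end{proof}

\begin{lemma}\label{vanish}
The character $\chi_n$ is trivial on $(G_n)_{E_s}\otimes_ED$.
\end{lemma}
\begin{proof}
By Lemma \ref{integral}, each $\chi_m$ defines an element of $\cO(G_m)\otimes_O\cD$. For any finite flat $R$-scheme $H$, the $R$-module $\cO(H)\otimes_O\cD$ is free, so equalities in it can be checked after inverting $t$. Taking $H=G_n$ and $H=\cB[F^m]_R$, we deduce from \eqref{two} that for $m\ge n$
$$\chi_m=\chi_n\ \text{ on }G_n\otimes_O\cD,\qquad\chi_m=1\ \text{ on }\cB[F^m]_R\otimes_O\cD.$$

Let $r\ge1$. The ring $\cO(G_n)/t^r$ is local and artinian, so its augmentation ideal is nilpotent. Hence $G_n\otimes_RR/t^r$ is contained in $\cB[F^m]_R$ for large $m$. The two equalities then show that $\chi_n\equiv1$ modulo $t^r$ in $\cO(G_n)\otimes_O\cD$. This $R$-module is free and $r$ is arbitrary, so $\chi_n=1$.
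\end{proof}

We can now prove (c). Expand $\chi_n-1\in\cO(B[p^n]_E)\otimes_ED$ in a basis of $D$ over $E$, and let $Z\subseteq B[p^n]_E$ be the closed subscheme defined by the coefficients. An $E$-morphism $T\to B[p^n]_E$ factors through $Z$ if and only if $\chi_n$ pulls back to $1$ on $T_D$. As $\chi_n$ is a character, $Z$ is a subgroup scheme. By Lemma \ref{vanish} it satisfies \eqref{gamma}, so it contains $\Gamma_n=\ker q_n$. Formula \eqref{res} for $[p^n]=\pi_n\circ q_n$ now gives
$$\delta(\psi_n(y_n))=\psi_n(\delta(y_n))=0.$$
This means that $\psi_n(y_n)\in A_n(E)$.\qed

\section{Proof of Theorem \ref{thA}}\label{pA}

Isogenies have finite kernels and being isogenous is a symmetric relation. So the finite generation of $A(K^\perf)$, its rank, and the finiteness of $\Tor_p(A(K^\sep))$ depend only on the $K$-isogeny class of $A$.

We need two preliminary statements for (a). The first is the argument of \cite[\S3]{R13}. The second isolates an argument which occurs twice in \cite{R20}.

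\begin{prop}\label{self}
Assume that $\Tor_p(A(K^\sep))$ is infinite. Let $T_n\subseteq A$ be the \'etale $K$-subgroup scheme whose group of points is $A(K^\sep)[p^n]$, and put $X_n:=A/T_n$. There is an index $i$ such that $X_j\simeq X_i$ for infinitely many $j$. For such an $i$, there is an \'etale $K$-isogeny $\lambda:X_i\to X_i$ of $p$-power degree $>1$.
\end{prop}
\begin{proof}
We have $h(X_n)\le h(A)$ by Lemma \ref{ht}, so $i$ exists by Lemma \ref{fin}. The $T_n$ increase strictly, since $T_n=T_{n+1}$ would imply that $p^n$ kills $\Tor_p(A(K^\sep))$. For $\lambda$, take $X_i\to X_j\simeq X_i$ with $j>i$.
\end{proof}

\begin{lemma}\label{unit}
Let $\lambda$ be an endomorphism of a simple abelian variety. Suppose that the ring $\ZZ[\lambda]$ acts on $\ZZ^r$ for some $r>0$, and that $\lambda$ acts bijectively. Then $\lambda$ is an automorphism.
\end{lemma}
\begin{proof}
The ring $\ZZ[\lambda]$ is an order in a number field. Its non-zero ideals contain non-zero integers, so the action is faithful. Hence $\lambda$ is a root of its characteristic polynomial on $\ZZ^r$. This polynomial has constant term $\pm1$, so $\lambda$ is a unit of $\ZZ[\lambda]$.
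\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (a)]
Suppose that $\Tor_p(A(K^\sep))$ is infinite, and take $X=X_i$ and $\lambda$ as in Proposition \ref{self}. The dual isogeny $\lambda^\vee$ is purely inseparable, so it acts bijectively on $X^\vee(K^\perf)$. By assumption, the quotient of this group by its torsion is isomorphic to $\ZZ^r$ with $r>0$. Lemma \ref{unit} gives $\deg\lambda^\vee=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} (b)]
A finite separable extension of $K$ leaves $K^\sep$ unchanged and enlarges $A(K^\perf)$. We may thus assume that $A$ is semistable. The group $Q:=A(K^\perf)/A(K)$ is the union of the groups $Q_n:=A(K^{1/p^n})/A(K)$. Each $Q_n$ is finitely generated and killed by $p^n$, hence finite.

We have $Q[p^n]=Q_n$. Indeed, let $y\in A(K^\perf)$ satisfy $p^ny\in A(K)$. Then $F^n(y)$ lies in the fibre of $V^n$ over a rational point. Since $A$ is ordinary, $V^n$ is \'etale, so $F^n(y)$ is defined over $K^\sep\cap K^\perf=K$. Thus $y\in A(K^{1/p^n})$.

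Suppose that $A(K^\perf)$ is not finitely generated. Then $Q$ is infinite, so for every $n$ the set of elements of $Q$ of order exactly $p^n$ is finite and non-empty. The inverse limit of these sets under multiplication by $p$ is non-empty. This gives points $y_n\in A(K^{1/p^n})$, of order $p^n$ modulo $A(K)$, with $py_{n+1}-y_n\in A(K)$.

By Theorem \ref{key}~(c), the point $\psi_n(y_n)$ is defined over $E\cap K^\perf=K$. Multiplication by $\deg\psi_n$ factors through $\psi_n$, so $(\deg\psi_n)\,y_n\in A(K)$. Therefore $p^n$ divides $\deg\psi_n=\deg\pi_n$.

By Theorem \ref{key}~(b), we can now find $i<j$ with $B_i\simeq B_j$ and $\deg\pi_i<\deg\pi_j$. The composite $B_i\simeq B_j\to B_i$ is an \'etale isogeny of $p$-power degree $>1$. The kernels of its iterates show that $\Tor_p(B_i(K^\sep))$ is infinite. As $B_i$ is isogenous to $A$, this contradicts the assumption.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{pB}

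We use the notation of Proposition \ref{self} and put $X:=X_i$. All the $X_n$ are semistable. By Lemma \ref{ht}, the isogeny $\lambda$ extends to an \'etale endomorphism of $\cX$.

\medskip
\noindent\emph{Proof of (a), (c)--(e) and (h).} Let $T$ be the maximal torus of a geometric fibre of $\cX$. It is stable under $\lambda$. The kernel of $\lambda|_T$ is \'etale and killed by a power of $p$, so it is trivial. Thus $\lambda$ acts bijectively on the character group of $T$. As $\deg\lambda>1$, Lemma \ref{unit} forces $T=0$.

Hence $X$, and with it $A$, has good reduction everywhere. This gives (a). The isogenies $\cA\to\cX$ and $\lambda$ give (c)--(e). Every geometric fibre of $\cX$ contains the non-trivial \'etale $p$-group $\ker\lambda$, and the $p$-rank is an isogeny invariant. This gives (h).

\medskip
\noindent\emph{Proof of (b).} Let $j>i$ be such that $X_j\simeq X_i$. By Lemma \ref{ht}, the quotient map $X_i\to X_j$ extends to an \'etale isogeny of abelian schemes over $S$. So the points of its kernel $T_j/T_i$ are defined over $K^\unr$. The endomorphism $[p^i]$ of $A$ factors through $X_i$, so $p^iT_j(K^\sep)\subseteq A(K^\unr)$. This holds for arbitrarily large $j$.

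\medskip
\noindent\emph{Proof of (f).} The Kodaira--Spencer map
$$\kappa_A:H^0(A,\Omega_{A/K})\to H^1(A,\cO_A)\otimes_K\Omega_{K/k}$$
is functorial. For the quotient map $f:A\to X_1$ we therefore have $\kappa_A\circ f^*=f^*\circ\kappa_{X_1}$. On the left, $f^*$ is bijective because $f$ is \'etale. On the right, $f^*$ is given by the tangent map of $f^\vee$. This has rank $<g$, because $f^\vee$ is purely inseparable of degree $>1$.

\medskip
\noindent\emph{Proof of (g).} The maximal divisible subgroup $P$ of $\Tor_p(A(K^\sep))$ is isomorphic to $(\QQ_p/\ZZ_p)^r$ with $1\le r\le g$. By (b), it lies in $A(K^\unr)$. Since $g\le2$, we have $r=1$ or $r=g$.

If $r=1$, the Galois action on $P$ is abelian. So $P\subseteq A(H)$, where $H$ is the maximal abelian unramified extension of $K$. By class field theory $H$ is finite over $K\bar k$ \cite[chap.~VI]{Serre}. As $A(H)$ is not finitely generated, the Lang--N\'eron theorem shows that the trace of $A_H$, and hence that of $A_{\bar K}$, is non-zero.

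If $r=g$, then $T_n$ has order $p^{ng}$, so $A[p^n]=T_n\times A[F^n]$. It follows that $A\simeq A/A[p^n]\simeq X_n^{(p^n)}$. The integer $h(A)=p^nh(X_n)$ is thus divisible by every power of $p$. So it vanishes, and (H1) shows that $A_{\bar K}$ can be defined over $\bar k$.\qed

\section{Proof of Theorem \ref{thC}}\label{pC}

Theorem \ref{thC} follows from Theorem \ref{rat}. To see this, let $y_n\in C(L^{1/p^n})$ be the point with $F^n(y_n)=x_n$. Then
$$F^n(py_{n+1})=V(F^{n+1}(y_{n+1}))=V(x_{n+1})=x_n,$$
so $py_{n+1}=y_n$. Theorem \ref{rat} gives $x_0=p^ny_n\in p^nC(L)$ for every $n$. The group $C(L)/\Tr_{L|l_0}(C)(l_0)$ is finitely generated, so an element of it which is divisible by every power of $p$ has finite order prime to $p$.

It remains to prove Theorem \ref{rat}.

\subsection{The case of a curve over the algebraic closure of a finite field}\label{special}

Assume that $L=E$ and $C=A_E$. Since $E^\sep\cap E^\perf=E$, we may replace $K$ by a finite separable extension and assume that $A$ is semistable. We use the notation of Theorem \ref{key}, which shows that $w_n:=\psi_n(y_n)$ lies in $A_n(E)$.

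\medskip
\noindent\emph{Step (1). The $y_n$ are torsion points.} Let $\Lambda\subseteq\RR$ be the subgroup generated by all the numbers $\langle w,u\rangle$ with $w\in A_n(E)$, $u\in B_n(E)$ and $n\ge0$. The groups $A_n(E)$ and $B_n(E)$ are finitely generated modulo torsion, and there are finitely many $B_n$ up to isomorphism. So $\Lambda$ is finitely generated.

Choose a polarisation $\phi:A\to B$ over $K$ and put $u_n:=q_n(\phi(y_n))$. This point lies in $B_n(E)$ because $q_n$ factors through $F^n$. We have $\pi_n(u_n)=p^n\phi(y_n)=\phi(y_0)$, and hence
$$\langle y_0,\phi(y_0)\rangle=\langle y_0,\pi_n(u_n)\rangle=\langle\psi_n(y_0),u_n\rangle=p^n\langle w_n,u_n\rangle\in p^n\Lambda.$$
This holds for all $n$, so $\langle y_0,\phi(y_0)\rangle=0$. Thus $y_0$ is torsion, and so are all the $y_n$ and $w_n$.

\medskip
\noindent\emph{Step (2). The $y_n$ are rational.} There are finitely many $A_n$ up to isomorphism. So a single integer $N\ge1$ kills the torsion of all the finitely generated groups $A_n(E)/\Tr_{E|\bar k}(A_{n,E})(\bar k)$. Then $Nw_n$ lies in a divisible subgroup of $A_n(E)$, and we can write $Nw_n=p^nz_n$ with $z_n\in A_n(E)$.

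From $\pi_n\circ q_n=[p^n]$ we get $q_n\circ\pi_n=[p^n]$, and by duality $\psi_n\circ q_n^\vee=[p^n]$. Therefore
$$\psi_n(Ny_n)=p^nz_n=\psi_n(q_n^\vee(z_n)).$$
The isogeny $\psi_n$ is injective on $\bar K$-points, so $Ny_n=q_n^\vee(z_n)\in A(E)$.

Let $p^a$ be the largest power of $p$ dividing $N$. Since $p^ny_n$ also lies in $A(E)$, we have $p^ay_n\in A(E)$ for every $n$. Hence $y_n=p^ay_{n+a}\in A(E)$.

\subsection{The general case}

Let $\FF\subseteq l_0$ be the algebraic closure of the prime field. Suppose that $y_r\notin C(L)$ for some $r$. Choose an affine open subset $W\subseteq C$ containing $y_r$ and a function $f\in\cO(W)$ with $f(y_r)\notin L$. After raising $f$ to a suitable $p$-power, we may assume that $t:=f(y_r)^p$ lies in $L$, but not in $L^p$.

Choose a finitely generated $\FF$-algebra $R\subseteq L$ such that $C$, $W$ and $f$ come from an abelian scheme $\cC$ over $R$, an affine open subset $\cW\subseteq\cC$ and a function on $\cW$. Enlarging $R$, we may assume that $y_r\in\cW(R^{1/p^r})$. By Lemma \ref{val} in the appendix, there is a valuation ring $O$ of $L$ which contains $R$ and $\FF(t)$, and whose residue field $L'$ is finite and separable over $\FF(t)$.

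The ring $O^{1/p^n}$ is a valuation ring of $L^{1/p^n}$ with residue field $(L')^{1/p^n}$. By the valuative criterion of properness, we get compatible reduction homomorphisms
$$C(L^{1/p^n})=\cC(O^{1/p^n})\longrightarrow\cC\big((L')^{1/p^n}\big).$$
The images $y'_n$ of the $y_n$ satisfy $py'_{n+1}=y'_n$. The abelian variety $\cC_{L'}$ is defined over a global subfield of $L'$ whose compositum with $\FF$ is $L'$. So subsection \ref{special} applies, and shows that $y'_r\in\cC(L')$. But $f(y'_r)=t^{1/p}$, which does not lie in the separable extension $L'$ of $\FF(t)$. This contradiction proves Theorem \ref{rat}, and with it Theorem \ref{thC}.\qed

\appendix
\section{Specialisation to a curve}

\begin{lemma}\label{val}
Let $L$ be a finitely generated extension of an algebraically closed field $l_0$ of characteristic $p$, and let $\FF\subseteq l_0$ be the algebraic closure of $\FF_p$. Let $t\in L\setminus L^p$ and let $R\subseteq L$ be a finitely generated $\FF$-algebra. Then some valuation ring of $L$ contains $R$ and $\FF(t)$ and has a residue field which is finite and separable over $\FF(t)$.
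\end{lemma}
\begin{proof}
Since $t\notin L^p$, we have $dt\ne0$ in $\Omega_{L/l_0}$. So $t$ belongs to a separating transcendence basis $t,t_2,\dots,t_d$ of $L|l_0$. Put $l:=l_0(t_2,\dots,t_d)$ and write $L=l(t)[z]$, where $z$ has a separable minimal polynomial $P$ over $l(t)$. Express finitely many generators of $R$ as polynomials in $z$ over $l(t)$. Let $\Sigma\subseteq l(t)^*$ consist of the non-zero coefficients of these polynomials and of $P$, together with the discriminant of $P$.

Write each element of $\Sigma$ as a quotient of two polynomials in $l[t]$. Let $R_0\subseteq l$ be the $\FF$-algebra generated by the non-zero coefficients of these polynomials and by their inverses. By the Nullstellensatz there is an $\FF$-homomorphism $R_0\to\FF$, and it extends to a place of $l$ with residue field $\FF$. Let $O_0\subseteq l(t)$ be the ring of the associated Gauss valuation. It contains $\FF(t)$, its residue field is $\FF(t)$, and $\Sigma\subseteq O_0^*$.

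The discriminant of $P$ is a unit, so $O_0[z]$ is finite \'etale over $O_0$ and is the integral closure of $O_0$ in $L$. It contains $R$. Its localisation at any maximal ideal is a valuation ring with the required properties.
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[Amb]{Amb} E.~Ambrosi, \emph{Perfect points of abelian varieties}, Compos. Math. {\bf 159} (2023); arXiv:2103.16568.

\bibitem[AD]{AD} E.~Ambrosi and M.~D'Addezio, \emph{Maximal tori of monodromy groups of $F$-isocrystals and an application to abelian varieties}, Algebr. Geom. {\bf 9} (2022); arXiv:1811.08423.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Con]{Con} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. {\bf 52} (2006), 37--108.

\bibitem[EL]{EL} H.~Esnault and A.~Langer, \emph{On a positive equicharacteristic variant of the $p$-curvature conjecture}, Doc. Math. {\bf 18} (2013), 23--50.

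\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Kat]{Katz} N.~Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. {\bf 868}, Springer, 1981, 138--202.

\bibitem[Kim]{Kim} M.~Kim, \emph{Purely inseparable points on curves of higher genus}, Math. Res. Lett. {\bf 4} (1997), 663--666.

\bibitem[Lan]{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque {\bf 129} (1985).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Oda]{Oda} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 2} (1969), 63--135.

\bibitem[R13]{R13} D.~R\"ossler, \emph{Infinitely $p$-divisible points on abelian varieties defined over function fields of characteristic $p>0$}, Notre Dame J. Form. Log. {\bf 54} (2013); arXiv:1103.2625.

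\bibitem[R15]{R15} D.~R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic}, Comment. Math. Helv. {\bf 90} (2015), 23--32.

\bibitem[R20]{R20} D.~R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II}, Algebra Number Theory {\bf 14} (2020), 1123--1173; arXiv:1702.07142.

\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. {\bf 288}, Springer, 1972.

\bibitem[Vol]{Vol} J.~F.~Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. {\bf 117} (1995), 1089--1095.

\bibitem[Yua]{Yuan} X.~Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, Compos. Math. {\bf 157} (2021); arXiv:1808.03960.

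\bibitem[ZP]{ZP} Yu.~G.~Zarhin and A.~N.~Parshin, \emph{Finiteness problems in Diophantine geometry}, Amer. Math. Soc. Transl. Ser.~2 {\bf 143} (1989), 35--102.

\end{thebibliography}

\end{document}
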